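\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[fleqn]{amsmath}
\usepackage{amssymb,amsthm,mathtools}
\usepackage{thmtools,thm-restate}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}
\usepackage[capitalize,noabbrev]{cleveref}

\declaretheorem[numberwithin=section]{theorem}
\declaretheorem[numberlike=theorem]{lemma}
\declaretheorem[numberlike=theorem]{claim}
\declaretheorem[numberlike=theorem]{definition}
\declaretheorem[numberlike=theorem,name=Open Question]{question}
\crefname{claim}{Claim}{Claims}

\DeclareMathOperator{\UD}{UD}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator*{\Ex}{\mathbf E}
\DeclareMathOperator*{\Prob}{\mathbf P}

\title{\textbf{Can You Approximate the Ulam Center\\ Better than by Picking an Input?}}
\author{Claude}
\date{Autonomous unpublished manuscript}

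\begin{document}
\maketitle

\begin{abstract}
\noindent
The Ulam distance between two permutations is the least number of symbols that have to be moved to turn one into the other. Given $n$ permutations of $[d]$, the \emph{Ulam Center} problem asks for a permutation whose largest distance to the inputs is smallest. Any input is a $2$-approximation, and it was open whether a polynomial-time algorithm can do better when $n$ is part of the input. We show that it can.
\begin{itemize}
    \item For \emph{Ulam Center}, we give a deterministic polynomial-time $(\frac{25}{13}+\epsilon)$-approximation for every fixed $\epsilon>0$, and hence a $1.93$-approximation.
    \item For \emph{Ulam Median}, where the average distance is minimized, a part of the same argument gives the ratio $\frac{17}{9}+\epsilon$, and hence $1.89$. The best earlier ratio that we know of is $1.968$.
\end{itemize}
The center algorithm resembles the group-by-group balancing with which Abboud, Fischer, Goldenberg, Karthik C.~S.\ and Safier proved their lower bound for Closest String. We cut the unknown center into $O(\log n)$ groups and try all ways of filling each group from a constant number of patterns. One of these combinations spreads its errors evenly enough for all inputs at once.
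\end{abstract}

\section{Introduction} \label{sec:intro}

Several rankings of the same items often have to be merged into one, be they the ballots of a committee, the result lists of search engines~\cite{DKNS01} or the gene orders of related species. If the typical discrepancy is that an item was taken out and reinserted elsewhere, then the appropriate measure is the \emph{Ulam distance}, which counts such moves. It is the analogue of the edit distance for strings without repeated symbols, and it already exhibits the main difficulty of the edit distance: one does not know in advance which positions of two strings correspond to each other.

There are two standard ways to aggregate $n$ permutations of $[d]$ in this metric. The \emph{Ulam Center} problem minimizes the maximum distance to the inputs, and is thus the permutation version of Closest String. The \emph{Ulam Median} problem minimizes the average distance. Both are NP-hard~\cite{BBGH15,FGHK25}, and unless $\mathrm P=\mathrm{NP}$ neither has a polynomial-time approximation scheme, even for four inputs~\cite{ACCDN26}. On the other hand, the triangle inequality shows that the best input is a $2$-approximation for both. This baseline uses nothing about permutations, which prompts two questions:

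\begin{center}
    \emph{Is there a polynomial-time $(2-\delta)$-approximation for Ulam Center, for a constant $\delta>0$?}\\[.3ex]
    \emph{How far below $2$ can the ratio for Ulam Median be pushed?}
\end{center}
We answer the first question affirmatively in \cref{sec:intro:center}, and improve the bound for the second in \cref{sec:intro:median}.

\subsection{Ulam Center} \label{sec:intro:center}
In the Hamming metric, the center problem has an approximation scheme~\cite{LMW02,MS09}, which rounds a linear program coordinate by coordinate. Permutations offer no such coordinates. The closest earlier work for the Ulam metric is by Chakraborty, Gajjar and Jha~\cite{CGJ21}. They obtain a ratio slightly below $\frac32$ in time $d^{O(n^2\log n)}$, which is polynomial for a constant number of inputs. Their algorithm passes through Closest String with wildcards, and they show that this intermediate problem is NP-hard to approximate within $2-\epsilon$ in general. For unrestricted $n$ the factor $2$ has remained the best known, and Azgor, Chakraborty, Cuong, Das and Nguyen~\cite[Section~5]{ACCDN26} recently posed beating it as an open problem. Our main result solves this problem.

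\begin{restatable}[Ulam Center Below Factor Two]{theorem}{thmcenter} \label{thm:center}
For every $\epsilon\in(0,1)$, Ulam Center has a deterministic $(\frac{25}{13}+\epsilon)$-approximation algorithm with running time $(nd)^{O(1/\epsilon^{11})}$.
\end{restatable}

The exponent is large, and we have not tried to optimize it. When the optimal radius is at most logarithmic, the proof switches to a separate algorithm with a better ratio.

\begin{restatable}[Ulam Center for Small Radius]{theorem}{thmsmall} \label{thm:small}
Given an instance of Ulam Center and its optimal radius $R$, we can compute a $\frac32$-approximation in deterministic time $144^R\poly(nd)$.
\end{restatable}

\paragraph{Balancing Group by Group}
The plan for \cref{thm:center} has a parallel in a hardness proof. To show that Closest String requires exhaustive search under the Strong Exponential Time Hypothesis, Abboud, Fischer, Goldenberg, Karthik C.~S.\ and Safier~\cite{AFGKS23} divide the coordinates into groups. They enumerate a short guess for each group so that, for one combination of guesses, the unknown solution becomes \emph{balanced}. Strings that are assembled group by group from a few patterns then have a predictable distance to that solution. Both the guesses and the strings are affordable because there are few groups. (Strings that are constant on groups appear earlier in a reduction of Cygan et al.~\cite{CLPPS16}.)

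Our scheme builds solutions rather than constraints; no result of~\cite{AFGKS23}, and no hardness assumption, is needed. We cut the unknown center into $O(\log n)$ groups and order each group according to one of a constant number of permutations. A combination of these choices is balanced if no input sees much more than its expected share of the resulting errors. A random combination is balanced, and there are only polynomially many to try. Two difficulties have no counterpart in the Hamming metric. The groups are not given to us, so they must be guessed too, with a constant number of bits each. Moreover, the inputs may disagree about the group to which a symbol belongs.

\paragraph{Other Ingredients}
Basing a center on a constant number of well-chosen inputs is an idea of Li, Ma and Wang~\cite{LMW02}. Treating logarithmic radii by enumeration and larger radii by concentration follows~\cite{LMW02,MS09}. We select the inputs with a potential of the kind introduced by Rosenthal~\cite{Ros73}, and align them with the usual dynamic program for multiple alignment~\cite{San75}, which was applied to constantly many permutations in~\cite{CDK21,CGJ21}.

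\subsection{Ulam Median} \label{sec:intro:median}
For the median, the factor $2$ was first beaten by Chakraborty, Das and Krauthgamer~\cite{CDK21}, who later reached $1.999$~\cite{CDK23}. To our knowledge the best ratio so far is $1.968$, due to Carmel, Das and Nguyen~\cite{CDN26}. These works rest on a dichotomy. Either the inputs tend to misplace the same symbols, and then some input is a good median, or they misplace different symbols, and then a majority vote nearly recovers the optimum. We use the same dichotomy. In place of the majority vote we compute an optimal alignment under a \emph{quadratic} penalty, so that both cases are governed by a single quantity.

\begin{restatable}[Improved Ulam Median]{theorem}{thmmedian} \label{thm:median}
For every $\epsilon\in(0,1)$, Ulam Median has a deterministic $(\frac{17}{9}+\epsilon)$-approximation algorithm with running time $(nd)^{O(1/\epsilon)}$.
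\end{restatable}

\subsection{Open Problems}
We have no reason to think that either constant is optimal. The ratio $\frac32$ is attainable for few inputs~\cite{CGJ21} and for small radius, which makes it a natural target.

\begin{question}[Factor $\frac32$]
Does Ulam Center have a polynomial-time $\frac32$-approximation?
\end{question}

Our analysis relies throughout on the fact that every symbol occurs exactly once, so it says nothing about general strings.

\begin{question}[Edit Distance]
Can the factor $2$ be beaten in polynomial time for the center of $n$ strings under the edit distance?
\end{question}

\subsection{Outline of the Paper}
\cref{sec:prelim} fixes the notation. \cref{sec:center} proves \cref{thm:center,thm:small}. \cref{sec:median} proves \cref{thm:median}; of \cref{sec:center} it needs only \cref{sec:center:consensus}.

\section{Preliminaries} \label{sec:prelim}

\paragraph{Permutations}
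A permutation is a string that contains every symbol of $[d]=\{1,\dots,d\}$ exactly once. Two permutations \emph{agree on} a set of symbols if they order it in the same way, and they \emph{agree off} $I$ if they agree on $[d]\setminus I$. The Ulam distance $\UD(x,y)$ is the least size of a set off which $x$ and $y$ agree. Equivalently, it is $d$ minus the length of a longest common subsequence. It is a metric and can be computed in polynomial time. For a list $X$ of $n\ge2$ permutations, let
\begin{equation*}
    \rad(y)=\max_{x\in X}\UD(y,x)\qquad\text{and}\qquad \avg(y)=\frac1n\sum_{x\in X}\UD(y,x).
\end{equation*}

\begin{definition}[Ulam Center]
Given $X$, find a permutation $y$ of $[d]$ that minimizes $\rad(y)$.
\end{definition}

\begin{definition}[Ulam Median]
Given $X$, find a permutation $y$ of $[d]$ that minimizes $\avg(y)$.
\end{definition}

\paragraph{Misplaced Symbols}
In the analysis we fix an optimal solution $x^*$ and, for each $x\in X$, a set $I_x$ off which $x$ and $x^*$ agree. We call its symbols \emph{misplaced} in $x$. The algorithms know neither $x^*$ nor these sets. If $y$ and $x^*$ agree off $E$, then $y$ and $x$ agree off $E\cup I_x$, and so
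\begin{equation} \label{eq:basic}
    \UD(y,x)\le |I_x|+|E\setminus I_x|.
\end{equation}
A \emph{sample} is a tuple $S=(x_1,\dots,x_k)\in X^k$; repetitions are allowed. Given a sample, we write $I_j=I_{x_j}$ and
\begin{equation*}
    p_u=\frac{|\{j\in[k]:u\in I_j\}|}{k}\qquad(u\in[d]).
\end{equation*}

\paragraph{Concentration}
We use one probabilistic tool.

\begin{lemma}[Bounded Differences~\cite{McD89}] \label{lem:mcd}
Let $f$ be a real function of at most $N$ independent random variables, and suppose that changing one of them changes $f$ by at most $c$. Then $\Prob(f\ge\Ex f+t)\le\exp(-2t^2/(Nc^2))$ for all $t>0$.
\end{lemma}

\section{Ulam Center via Balancing} \label{sec:center}
Throughout this section $x^*$ is an optimal center and $R=\rad(x^*)$. By adding arbitrary symbols we make $|I_x|=R$ for all $x\in X$. Every sample then satisfies $\sum_u p_u=R$. By \eqref{eq:basic}, we beat the factor $2$ if we find a permutation whose error set $E$ has $|E\setminus I_x|\le(1-\delta)R$ for every input $x$. We first sketch how to do this, and give the proofs in the subsections that follow.

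\paragraph{Step 1: Two Kinds of Patterns}
Suppose for a moment that $x$ is a random member of the sample. If we copy another random member, then $|E\setminus I_x|$ has expectation $\sum_u p_u(1-p_u)=R-\sum_u p_u^2$. This is good when $\sum_u p_u^2$ is large. We will also compute a \emph{consensus} of the sample with $|E|\le8\sum_u p_u^2$, which is good when $\sum_u p_u^2$ is small. A suitable random choice between the two therefore gains a constant fraction of $R$. By choosing the sample carefully, we can ensure that \emph{every} input behaves at least about as well as a random member of the sample.

\paragraph{Step 2: Guessing the Groups}
So far we only have a random permutation that is good for each input in expectation. To turn it into a single permutation, we cut $x^*$ into $O(\log n)$ consecutive groups and guess approximately where the corresponding cuts lie in $x_1,\dots,x_k$. Each $x_j$ then casts a vote on the group of each symbol, and apart from rounding errors this vote is correct unless the symbol is misplaced in $x_j$.

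\paragraph{Step 3: Balancing}
We assign the symbols to groups by a randomized majority rule, and let each group choose its pattern independently. No single choice has much influence, so all $n$ distances are close to their expectations at once. As there are only $O(\log n)$ choices, we can try all outcomes. This step needs $R$ to be at least a large multiple of $\log n$, and \cref{thm:small} covers the remaining case.

\medskip
We fix an even integer $k\ge4$ and set $\ell=10k^6\lceil\ln(2n)\rceil$.

\subsection{The Consensus of a Sample} \label{sec:center:consensus}
This subsection does not use that $x^*$ is a center or that $|I_x|=R$. Let $\psi(t)=\min\{1,4t^2\}$.

\begin{definition}[Alignment]
An \emph{alignment} of a sample consists of a permutation $z$ and sets $J_u\subseteq[k]$ for $u\in[d]$, such that $z$ and $x_j$ agree on $\{u:j\in J_u\}$ for every $j\in[k]$. Its \emph{cost} is $\sum_u\psi(q_u)$, where $q_u=1-|J_u|/k$.
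\end{definition}

\begin{lemma}[Computing the Consensus] \label{lem:dp}
An alignment of minimum cost can be computed in time $(2d)^{O(k)}$.
\end{lemma}
\begin{proof}
Consider the following acyclic graph on the vertex set $\{0,\dots,d\}^k$. Take a vertex $c$, a symbol $u$ and a set $J\subseteq[k]$ with $|J|>k/2$. If for every $j\in J$ the symbol $u$ is not among the first $c_j$ symbols of $x_j$, then add an edge with label $(u,J)$ and weight $1-\psi(1-|J|/k)$. It leads to the vertex obtained from $c$ by setting $c_j$ to the index of $u$ in $x_j$, for all $j\in J$.

No path uses a symbol twice, because any two sets of size more than $k/2$ intersect. A path of weight $w$ thus gives an alignment of cost $d-w$: list its symbols in order, and append each unused symbol with $J_u=\emptyset$. Conversely, take an alignment of cost $d-w$. The symbols with $|J_u|\le k/2$ cost exactly $1$ each, and the others, in the order of $z$, form a path of weight $w$ from the origin. So it suffices to find a path of maximum weight.
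\end{proof}

We fix the alignment returned by \cref{lem:dp}, and call its permutation $z$ the \emph{consensus} of the sample. The values $q_u$ refer to this alignment from now on.

\begin{lemma}[The Consensus is Close to $x^*$] \label{lem:consensus}
We have $\sum_u\psi(q_u)\le\sum_u\psi(p_u)$. Moreover, there is a random set $F$ such that $z$ and $x^*$ always agree off $F$, and
\begin{equation*}
    \Prob(u\in F)\le\psi(p_u)+\psi(q_u)\qquad\text{for all $u\in[d]$.}
\end{equation*}
In particular, $\UD(z,x^*)\le2\sum_u\psi(p_u)$.
\end{lemma}
\begin{proof}
The permutation $x^*$ with the sets $\{j:u\notin I_j\}$ is an alignment of cost $\sum_u\psi(p_u)$. This proves the first statement.

Let $G_u=\{j\in J_u:u\notin I_j\}$ and $s_u=1-|G_u|/k$, so that $s_u\le p_u+q_u$. If some $j$ lies in $G_u\cap G_v$, then both $z$ and $x^*$ order $u$ and $v$ as $x_j$ does. Choose $\tau\in[0,\frac12]$ and $j\in[k]$ uniformly and independently, and let $F$ be the complement of
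\begin{equation*}
    K=\{u:s_u<\tau\}\;\cup\;\{u:j\in G_u\text{ and }s_u\le1-\tau\}.
\end{equation*}
Every $u\in K$ has $s_u\le1-\tau$. Let $u,v\in K$. If one of them lies in the first set, then $s_u+s_v<1$ and hence $G_u\cap G_v\neq\emptyset$. Otherwise $j\in G_u\cap G_v$. So $z$ and $x^*$ agree on $K$.

If $s_u\le\frac12$, then $u\in F$ exactly when $\tau\le s_u$ and $j\notin G_u$, which has probability $2s_u^2$. If $s_u>\frac12$, then $u\in K$ exactly when $\tau\le1-s_u$ and $j\in G_u$, so $\Prob(u\in F)=1-2(1-s_u)^2\le2s_u^2$. In both cases
\begin{equation*}
    \Prob(u\in F)\le\min\{1,\,2(p_u+q_u)^2\}\le\min\{1,\,4p_u^2+4q_u^2\}\le\psi(p_u)+\psi(q_u).
\end{equation*}
The last statement follows from $\UD(z,x^*)\le\Ex|F|$.
\end{proof}

\subsection{Choosing the Sample} \label{sec:center:sample}
We need four more functions on $[0,1]$:
\begin{align*}
    \gamma(p)&=\min\bigl\{1,\max\{0,\tfrac72-6p\}\bigr\}, & \eta(p)&=1-(1-p)\gamma(p),\\
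    \chi(p)&=\min\{1,6p^2\}, & \beta(p)&=\tfrac{12}{13}\eta(p)+\tfrac1{13}\chi(p).
\end{align*}
The function $\gamma$ equals $1$ up to $\frac5{12}$ and $0$ from $\frac7{12}$ on. In \cref{sec:center:balancing}, $\gamma(p_u)$ will be a lower bound on the probability that $u$ is assigned to the right group. The functions $\eta$ and $\chi$ will account for the errors of the two kinds of patterns. Both are continuous and nondecreasing, with slope at most $\frac92$ and $12/\sqrt6$, respectively. Hence $\beta$ is nondecreasing and $5$-Lipschitz.

\begin{lemma}[Pointwise Bound] \label{lem:pointwise}
For all $p\in[0,1]$ we have $(1-p)\beta(p)+\frac1{13}\psi(p)\le\frac{12}{13}p$.
\end{lemma}
\begin{proof}
Put $h(p)=p-(1-p)\eta(p)=2p-1+(1-p)^2\gamma(p)$. The inequality is equivalent to
\begin{equation*}
    (1-p)\chi(p)+\psi(p)\le12\,h(p).
\end{equation*}
For $p\le\frac5{12}$ we have $h(p)=p^2$, and the left-hand side is at most $10p^2$.

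Now let $p\ge\frac5{12}$. The left-hand side is at most $1-p+\min\{1,4p^2\}$. This expression increases on $[\frac5{12},\frac12]$ and decreases afterwards, so it is at most $\frac32$. It remains to show that $h(p)\ge\frac18$. For $p\ge\frac7{12}$ we have $h(p)=2p-1\ge\frac16$. For $p=\frac12+t$ with $|t|\le\frac1{12}$ we have
\begin{equation*}
    h(p)=2t+(\tfrac12-t)^2(\tfrac12-6t)=\tfrac18+\tfrac{13}2t^2-6t^3\ge\tfrac18. \qedhere
\end{equation*}
\end{proof}

\begin{lemma}[Representative Sample] \label{lem:sample}
There is a sample, which we call \emph{representative}, such that for every $x\in X$,
\begin{equation*}
    \sum_{u\notin I_x}\beta(p_u)\le\sum_{u\in[d]}(1-p_u)\beta(p_u)+\frac{5R}{k}.
\end{equation*}
\end{lemma}
\begin{proof}
Take a sample that minimizes $\Phi=\sum_u\sum_{0\le c<kp_u}\beta(c/k)$, where $c$ ranges over integers. Fix $x\in X$ and $j\in[k]$, and replace $x_j$ by $x$. Removing $x_j$ lowers $\Phi$ by $\sum_{u\in I_j}\beta(p_u-\frac1k)$. Since $\beta$ is nondecreasing, inserting $x$ afterwards raises $\Phi$ by at most $\sum_{u\in I_x}\beta(p_u)$. By minimality and the Lipschitz bound,
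\begin{equation*}
    \sum_{u\in I_x}\beta(p_u)\ge\sum_{u\in I_j}\beta(p_u-\tfrac1k)\ge\sum_{u\in I_j}\beta(p_u)-\frac{5R}k.
\end{equation*}
The average of the right-hand side over $j$ is $\sum_up_u\beta(p_u)-5R/k$. Subtract both sides from $\sum_u\beta(p_u)$.
\end{proof}

\subsection{Guessing the Groups} \label{sec:center:groups}
In this subsection and the next, we assume that $R\ge8k^4\ell$ and that the algorithm is given $R$. Fix a sample, and write $x_0=z$ for its consensus. The permutations $x_0,\dots,x_k$ are our \emph{patterns}.

Let $U$ be a smallest set off which all patterns agree. Its complement is a longest chain in the intersection of $k+1$ linear orders, so $U$ can be computed in polynomial time. Since $\psi(t)\le2t$, \cref{lem:consensus} gives $\UD(x_0,x^*)\le4R$. Each other pattern agrees with $x^*$ off $R$ symbols, and therefore
\begin{equation} \label{eq:U}
    |U|\le(k+4)R\le2kR.
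\end{equation}

\begin{definition}[Cuttings]
A \emph{cutting} with $B$ groups splits each of $x_1,\dots,x_k$ into $B$ consecutive, possibly empty, segments. The \emph{vote} $v_j(u)\in[B]$ is the index of the segment of $x_j$ that contains $u$. A symbol is \emph{undecided} if its $k$ votes are not all equal.
\begin{itemize}
    \item The cutting is \emph{light} if $B\le4k^2\ell+1$, every segment contains at most $2R/\ell$ symbols of $U$, and at most $2kR$ symbols are undecided.
    \item The cutting is \emph{faithful} if there are a set $Z$ with $|Z|\le R/k$ and a split of $x^*$ into $B$ consecutive, possibly empty, segments with the following property. Writing $v^*(u)$ for the index of the segment of $x^*$ that contains $u$, we have $v_j(u)=v^*(u)$ for all $j\in[k]$ and $u\notin I_j\cup Z$.
\end{itemize}
\end{definition}

The algorithm can test lightness but not faithfulness. Guessing each cut exactly would take time $d^{\Theta(\log n)}$, which is too much. We instead describe each cut relative to a position that we know.

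\begin{lemma}[Listing Cuttings] \label{lem:cuttings}
In time $2^{O(k^5\ell)}\poly(d)$ we can list $2^{O(k^5\ell)}$ light cuttings, at least one of which is faithful.
\end{lemma}
\begin{proof}
Let $\Delta=\lfloor R/\ell\rfloor$ and $\rho=\lfloor R/(8k^4\ell)\rfloor$. Both are positive, so rounding loses at most a factor $2$. By \emph{position} $c\in\{0,\dots,d\}$ of a permutation we mean the gap after its first $c$ symbols.

For each $j\in[k]$, put a \emph{mark} in $x_j$ directly after its $\Delta$-th, $2\Delta$-th, \dots\ symbol from $U$. We call $j$ the \emph{owner} of these marks. By \eqref{eq:U}, each owner has at most $4k\ell$ marks. Let $B-1\le4k^2\ell$ be the total number of marks. All of this is known to the algorithm.

\medskip\noindent\emph{The ideal cutting.}
Call a tuple of positions $(c_*,c_1,\dots,c_k)$ \emph{matched} if, for every $j$, the first $c_*$ symbols of $x^*$ and the first $c_j$ symbols of $x_j$ contain the same symbols outside $I_j$. There is a walk through matched tuples from $(0,\dots,0)$ to $(d,\dots,d)$ in which every step increases each coordinate by $0$ or $1$. Indeed, suppose that $c_*<d$, and let $u$ be the next symbol of $x^*$. For every $j$ with $u\notin I_j$, the next symbol of $x_j$ outside $I_j$ is $u$. We advance each such $c_j$, one step at a time and over symbols of $I_j$ only, until $u$ is next in $x_j$. Then we advance $c_*$ and all these $c_j$ together. Once $c_*=d$, the rest of each $x_j$ lies in $I_j$, and we advance over it.

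To a mark at position $m$ of $x_j$ we associate the first tuple of the walk with $c_j=m$. Number the marks $b=1,\dots,B-1$ in the order of their tuples, breaking ties arbitrarily. Let $j_b$ be the owner of mark $b$, let $m_b$ be its position, and let $(c_{*,b},c_{1,b},\dots,c_{k,b})$ be its tuple. Cut $x^*$ at the positions $c_{*,b}$ and $x_j$ at the positions $c_{j,b}$. As the tuples are matched, this ideal cutting has $v_j(u)=v^*(u)$ whenever $u\notin I_j$. As $x_j$ is cut at all of its marks, each segment contains at most $\Delta$ symbols of $U$.

\medskip\noindent\emph{The guesses.}
Let $a_{j,b}$ be the number of symbols of $I_j$ among the first $c_{j,b}$ symbols of $x_j$. Let $a^*_{j,b}$ be their number among the first $c_{*,b}$ symbols of $x^*$. Since the tuples are matched, $c_{j,b}-a_{j,b}=c_{*,b}-a^*_{j,b}$ for all $j$. Comparing $j$ with the owner $j_b$ gives
\begin{equation} \label{eq:offset}
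    c_{j,b}=m_b+(a_{j,b}-a^*_{j,b})-(a_{j_b,b}-a^*_{j_b,b}).
\end{equation}
We guess the sequence of owners $j_1,\dots,j_{B-1}$. It determines the $m_b$, because the marks of each owner are numbered from left to right. We also guess all numbers $a_{j,b}$ and $a^*_{j,b}$, rounded down to multiples of $\rho$. These form $2k$ sequences that are nondecreasing in $b$ and have values in $[0,R]$. There are at most $2^{B+R/\rho}$ possibilities for each rounded sequence, and $R/\rho\le16k^4\ell$. The number of guesses is thus at most $k^{B}\cdot2^{2k(B+16k^4\ell)}=2^{O(k^5\ell)}$.

For each guess, we evaluate \eqref{eq:offset} on the rounded numbers and obtain estimates $\hat c_{j,b}$. We cut $x_j$ at the positions $c'_{j,b}=\min\{d,\max\{0,\hat c_{j,1},\dots,\hat c_{j,b}\}\}$, and list the cutting if it is light.

\medskip\noindent\emph{The correct guess.}
For the correct guess, $|\hat c_{j,b}-c_{j,b}|\le2\rho$. Since $c_{j,b}$ is nondecreasing in $b$ and lies in $[0,d]$, also $|c'_{j,b}-c_{j,b}|\le2\rho$. Let $Z$ consist of the symbols that lie between the positions $c_{j,b}$ and $c'_{j,b}$ of $x_j$ for some $j$ and $b$. Then
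\begin{equation*}
    |Z|\le k\cdot4k^2\ell\cdot2\rho\le R/k.
\end{equation*}
Symbols outside $Z$ get the same votes as in the ideal cutting, so our cutting is faithful. Each of its segments contains at most $\Delta+4\rho\le2R/\ell$ symbols of $U$. Every undecided symbol lies in $Z\cup I_1\cup\dots\cup I_k$, which has size at most $2kR$. Hence the cutting is light as well.
\end{proof}

\subsection{Balancing} \label{sec:center:balancing}
We now assemble candidates group by group and show that one of them is good for all inputs.

\begin{lemma}[Balancing] \label{lem:balancing}
Given a light cutting, we can list $2^{O(k^3\ell)}$ permutations in time $2^{O(k^3\ell)}\poly(d)$. If the sample is representative and the cutting is faithful, then one of them has radius at most $(\frac{25}{13}+\frac7k)R$.
\end{lemma}
\begin{proof}
Let $s_{u,b}$ be the fraction of the votes of the symbol $u$ that go to group $b$. For each $u$ we prepare a list $L_u\in[B]^k$. We first enter each group $b$ exactly $k\gamma(1-s_{u,b})$ times, and then fill the remaining places with $v_1(u)$. Let us check that this is possible. The multiplicities are integers because $k$ is even. Only groups with $s_{u,b}>\frac5{12}$ have positive multiplicity, and there are at most two of them. If there is one, it takes at most $k$ places. If there are two, with fractions $s$ and $s'$, they take at most $k(6s-\frac52)+k(6s'-\frac52)\le k$ places. Note that every entry of $L_u$ is a vote of $u$.

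Divide the undecided symbols into at most $2k\ell$ \emph{batches}, each of size at most $\lceil R/\ell\rceil\le2R/\ell$. A candidate is specified by a number $\theta_t\in[k]$ for each batch $t$ and a number $o_b\in\{0,\dots,k\}$ for each group $b$. It is built as follows:
\begin{enumerate}
    \item A symbol $u$ in batch $t$ is assigned to the group $L_u[\theta_t]$. Every other symbol is assigned to the group on which its votes agree.
    \item For $b=1,\dots,B$ in turn, we write down the symbols assigned to group $b$, in the order in which they appear in the pattern $x_{o_b}$.
\end{enumerate}
There are at most $2k\ell+4k^2\ell+1\le5k^2\ell$ choices, with at most $k+1$ values each. We list all candidates.

For the analysis, assume that the sample is representative and the cutting is faithful. Let $y$ be a random candidate, with all choices independent. Each $\theta_t$ is uniform. Each $o_b$ is $0$ with probability $\frac1{13}$, and is otherwise uniform in $[k]$.

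\begin{claim}[Expectation] \label{clm:expectation}
For every $x\in X$ we have $\Ex\UD(y,x)\le(\frac{25}{13}+\frac6k)R$.
\end{claim}
\begin{proof}
Draw the set $F$ of \cref{lem:consensus} independently of $y$. Consider a symbol $u$, and let $b=v^*(u)$. We call $u$ \emph{safe} if $u\notin Z$, if $u$ is assigned to group $b$, and if one of the following holds:
\begin{equation*}
    o_b\neq0\text{ and }u\notin I_{o_b},\qquad\text{or}\qquad o_b=0\text{ and }u\notin F.
\end{equation*}
Let $E$ be the set of symbols that are not safe. Two safe symbols in different groups are ordered by their groups, both in $y$ and in $x^*$. Two safe symbols in the same group $b$ are ordered in $y$ as in $x_{o_b}$, and this pattern orders them as $x^*$ does. Hence $y$ and $x^*$ agree off $E$.

Let $u\notin Z$ and $b=v^*(u)$. By faithfulness $s_{u,b}\ge1-p_u$. Since $\gamma$ is nonincreasing, $u$ is assigned to $b$ with probability at least $\gamma(p_u)$, and this event is independent of $o_b$. We distinguish two cases.
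\begin{itemize}
    \item Conditioned on $o_b\neq0$, we have $u\notin I_{o_b}$ with probability $1-p_u$. So $u\in E$ with probability at most $1-(1-p_u)\gamma(p_u)=\eta(p_u)$.
    \item Conditioned on $o_b=0$, we have $u\in E$ with probability at most $\chi(p_u)+\psi(q_u)$. Indeed, if $p_u\le\frac5{12}$, then $u$ is certainly assigned to $b$, and $\Prob(u\in F)\le\psi(p_u)+\psi(q_u)\le\chi(p_u)+\psi(q_u)$. If $p_u>\frac5{12}$, then $\chi(p_u)=1$.
\end{itemize}
Together, $\Prob(u\in E)\le\beta(p_u)+\frac1{13}\psi(q_u)$. We apply \eqref{eq:basic}, then \cref{lem:consensus,lem:sample}, and finally \cref{lem:pointwise}:
\begin{align*}
    \Ex\UD(y,x)&\le R+|Z|+\sum_{u\notin I_x}\beta(p_u)+\frac1{13}\sum_u\psi(q_u)\\
    &\le R+\frac{6R}k+\sum_u\Bigl((1-p_u)\beta(p_u)+\frac1{13}\psi(p_u)\Bigr)\\
    &\le R+\frac{6R}k+\frac{12}{13}\sum_up_u.
\end{align*}
The claim follows since $\sum_up_u=R$.
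\end{proof}

\begin{claim}[Stability] \label{clm:stability}
Two candidates that differ in a single choice have Ulam distance at most $2kR/\ell$.
\end{claim}
\begin{proof}
If the choice is $\theta_t$, then the two candidates agree off batch $t$. If it is $o_b$, then they agree off the symbols of $U$ that are assigned to group $b$, because all patterns agree off $U$. Each such symbol has a vote for $b$, so it lies in the $b$-th segment of one of $x_1,\dots,x_k$. By lightness there are at most $k\cdot2R/\ell$ of them.
\end{proof}

Fix $x\in X$. By \cref{clm:stability} and the triangle inequality, \cref{lem:mcd} applies to $\UD(y,x)$ with $N=5k^2\ell$ and $c=2kR/\ell$. It gives
\begin{equation*}
    \Prob\Bigl(\UD(y,x)\ge\Ex\UD(y,x)+\frac Rk\Bigr)\le\exp\Bigl(-\frac{2R^2/k^2}{20k^4R^2/\ell}\Bigr)=\exp\Bigl(-\frac{\ell}{10k^6}\Bigr)\le\frac1{2n}.
\end{equation*}
By a union bound over $X$ and \cref{clm:expectation}, some candidate has radius at most $(\frac{25}{13}+\frac7k)R$.
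\end{proof}

\subsection{Small Radius} \label{sec:center:small}
For small $R$ we can afford a constant number of guessed bits for each misplaced symbol. The obstacle is that we do not know where these symbols are. Two distant inputs reveal most of theirs.

\thmsmall*
\begin{proof}
Take any $x\in X$, and let $x'$ be an input farthest from $x$. Put $D=\UD(x,x')=\rad(x)$, $I=I_x$ and $I'=I_{x'}$. We list permutations, one of which has radius at most $3R-D$. This suffices, since we also list $x$ and $\min\{D,3R-D\}\le\frac32R$.

Let $H$ be the graph on $[d]$ whose edges are the pairs that $x$ and $x'$ order differently. Its vertex covers are the sets off which $x$ and $x'$ agree. Hence each of them has size at least $D$, and $I\cup I'$ is one of size at most $2R$. Starting from the empty set, we repeatedly branch on the two endpoints of an uncovered edge, to depth at most $2R$. This yields at most $2^{2R}$ vertex covers of size at most $2R$, and one of them, say $C$, is contained in $I\cup I'$.

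For each of these covers we guess the sets $C_1=C\setminus I$ and $C_2=(C\cap I)\setminus I'$, in at most $3^{2R}$ ways. The permutation $x^*$ orders $C_1$ as $x$ does, and $C_2$ as $x'$ does. So the restriction $w_1,\dots,w_g$ of $x^*$ to $C_1\cup C_2$ is an interleaving of two known sequences, and we guess it in at most $2^{2R}$ ways. This makes at most $12^{2R}=144^R$ guesses in total. For a symbol $a\notin C$, let
\begin{equation*}
    t(a)=|\{u\in C_1:u\text{ precedes }a\text{ in }x\}|+|\{u\in C_2:u\text{ precedes }a\text{ in }x'\}|.
\end{equation*}
We build a permutation $y$ from $w_1,\dots,w_g$ by inserting each $a\notin C$ into the gap after the first $t(a)$ of these symbols. Symbols in the same gap are ordered as in $x$. The remaining symbols, those of $C\setminus(C_1\cup C_2)$, are appended in any order.

Suppose that all guesses are correct, and let $a\notin I\cup I'$. Then $x$ and $x^*$ order $a$ in the same way relative to $C_1$, and $x'$ and $x^*$ order it in the same way relative to $C_2$. So $t(a)$ is the number of $w_i$ that precede $a$ in $x^*$. Moreover, $x$ and $x^*$ agree on all such symbols $a$. It follows that $y$ and $x^*$ agree off
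\begin{equation*}
    E=\bigl((I\cup I')\setminus C\bigr)\cup(I\cap I'),
\end{equation*}
and $|E|\le|I\cup I'|-|C|+|I\cap I'|=2R-|C|\le2R-D$. By \eqref{eq:basic}, $\rad(y)\le3R-D$.
\end{proof}

\subsection{Putting the Pieces Together} \label{sec:center:final}

\begin{algorithm}[t]
\caption{The approximation algorithm for Ulam Center.} \label{alg:center}
\begin{algorithmic}[1]
\State $\mathcal Y\gets X$
\For{$R=1,\dots,d$}
    \If{$R<8k^4\ell$}
        \State add the permutations listed in the proof of \cref{thm:small} to $\mathcal Y$
    \Else
        \For{each sample $S\in X^k$}
            \State compute the consensus of $S$ (\cref{lem:dp}) and the set $U$
            \If{$|U|\le2kR$}
                \For{each cutting listed by \cref{lem:cuttings}}
                    \State add the permutations listed by \cref{lem:balancing} to $\mathcal Y$
                \EndFor
            \EndIf
        \EndFor
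    \EndIf
\EndFor
\State \Return a permutation in $\mathcal Y$ of smallest radius
\end{algorithmic}
\end{algorithm}

\thmcenter*
\begin{proof}
Let $k$ be the least even integer with $k\ge7/\epsilon$, and run \cref{alg:center}. If the optimal radius is $0$, then every input is optimal. Otherwise consider the iteration in which $R$ is the optimal radius. If $R<8k^4\ell$, then \cref{thm:small} contributes a permutation of radius at most $\frac32R$. If not, the algorithm tries a representative sample, which exists by \cref{lem:sample} and passes the test on $|U|$ by \eqref{eq:U}. For this sample, \cref{lem:cuttings} lists a light and faithful cutting. For this cutting, \cref{lem:balancing} lists a permutation of radius at most $(\frac{25}{13}+\epsilon)R$.

The bounds on the running times of the subroutines do not depend on $R$ being correct; they use only the tests that the algorithm performs. An iteration with $R<8k^4\ell$ takes time $2^{O(k^4\ell)}\poly(nd)$. Any other iteration takes time $n^k\bigl((2d)^{O(k)}+2^{O(k^5\ell)}\poly(nd)\bigr)$. Since $\ell=O(k^6\log n)$, the total is $(nd)^{O(k^{11})}$.
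\end{proof}

\section{Ulam Median via Consensus} \label{sec:median}
For the median it is enough to be good on average over the inputs. We can therefore use one pattern for the entire permutation, and we avoid the loss caused by assigning symbols to groups.

\thmmedian*
\begin{proof}
Let $k\ge\max\{4,1/\epsilon\}$ be the least such even integer. The candidates are all inputs and the consensus of every sample in $X^k$, and we return the best one. By \cref{lem:dp} this takes time $(nd)^{O(k)}$.

Let $x^*$ be an optimal median, and choose the sets $I_x$ with $|I_x|=\UD(x,x^*)$. Let $\pi_u$ be the fraction of inputs in which $u$ is misplaced. Put
\begin{equation*}
    M=\avg(x^*)=\sum_u\pi_u\qquad\text{and}\qquad Q=\sum_u\pi_u^2.
\end{equation*}
For independent uniformly random inputs $x$ and $x'$ we have
\begin{equation*}
    \Ex\UD(x,x')\le\Ex|I_x\cup I_{x'}|=\sum_u(2\pi_u-\pi_u^2)=2M-Q.
\end{equation*}
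So some input $x$ has $\avg(x)\le2M-Q$.

For a uniformly random sample we have $\Ex p_u^2\le\pi_u^2+\pi_u/k$. Hence some sample has $\sum_up_u^2\le Q+M/k$. By the triangle inequality and \cref{lem:consensus}, its consensus $z$ satisfies
\begin{equation*}
    \avg(z)\le M+\UD(z,x^*)\le M+8\sum_up_u^2\le M+8Q+\frac{8M}k.
\end{equation*}
The better of the two candidates has cost at most
\begin{equation*}
    \frac89\,(2M-Q)+\frac19\Bigl(M+8Q+\frac{8M}k\Bigr)\le\Bigl(\frac{17}9+\epsilon\Bigr)M. \qedhere
\end{equation*}
\end{proof}

\end{document}
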